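# Sharp Harnack inequalities for Fleming–Viot processes, and hypercontractivity of the Gamma diffusion with spatial motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Fleming–Viot process with Brownian mutation on a closed $d$-manifold, with any bounded selection, satisfies a Harnack inequality $P_t(\mu,\cdot)\le e^{H(t)}P_t(\mu',\cdot)$ for all $t>0$ and all initial populations $\mu,\mu'$. The best $H(t)$ has exact order $t^{-1}$ for $d=1$, $t^{-1}\log^2(1/t)$ for $d=2$, and $t^{-(3d-2)/(d+2)}$ for $d\ge3$. For general mutation, $H(t)$ is polynomially bounded in $1/t$ if and only if the same holds for the mutation process. Under that condition, the Gamma diffusion with spatial motion satisfies Nelson's hypercontractive estimate up to a bounded time delay. Finally, for $d\ge3$ the stationary Fleming–Viot law satisfies no weak Poincaré inequality for the extrinsic derivative.

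## 1. Introduction

Let $E$ be a compact metric space and $T_t=e^{tA}$ a conservative Feller semigroup on $E$. Write $DF(\mu)(x)=\frac{d}{ds}F(\mu+s\delta_x)|_{s=0}$ for the extrinsic derivative.

The **Fleming–Viot semigroup** $P_t$ acts on functions of a probability measure $\mu$ on $E$. Its generator is
$$
\tfrac12\iint D^2F(x,y)\,(\delta_x-\mu)(dy)\,\mu(dx)+\mu(A\,DF)+\operatorname{Cov}_\mu\big(\sigma(\mu,\cdot),DF\big).
$$
The fitness $\sigma(\mu,x)$ is any bounded measurable function. We write $P_t^0$ in the neutral case $\sigma=0$.

The **Gamma semigroup with motion $A$**, denoted $Q_t$, acts on functions of a finite measure $\eta$. Its generator is
$$
\int D^2F(x,x)\,\eta(dx)+(\vartheta-\eta)(DF)+\eta(A\,DF),
$$
where $\vartheta\neq0$ is a finite measure. This is a Dawson–Watanabe process with immigration. We call its invariant law $\mathcal G$. For $A=0$, $\mathcal G$ is the Gamma distribution and the generator is the operator $\mathscr L_{\mathbf 1,0}$ of Wang [W].

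### Previous results

A recurring question is whether such measure-valued diffusions have the smoothing properties of finite-dimensional ones.

- **The reversible models do not.** For parent-independent mutation, Stannat [S1] proved that the log-Sobolev inequality holds if and only if there are finitely many types. For $A=0$ and $\vartheta$ of infinite support, Wang [W] proved that even the super Poincaré inequality fails. In that case $Q_t$ is never bounded from $L^2$ to $L^q$ with $q>2$.
- **Modified dynamics can.** Log-Sobolev inequalities or heat kernel bounds are known after forgetting the types [E, FSWX], for GEM processes [FW], and for Shao's process [Sh]. Ren and Wang [RW] add the intrinsic derivative and estimate the spectral gap.
- **General mutation.** An irreducible Fleming–Viot process is reversible only for parent-independent mutation [LSY]. Ergodic theorems are in [EK]. Stannat [S2] gives sufficient conditions on $A$ for exponential convergence, hypercontractivity, the strong Feller property and compactness of $P^0_t$. For superprocesses, absolute continuity [EP] and exponential ergodicity in total variation [L2] are known.

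### Results

For a Markov semigroup $S_t$, define its **Harnack constant**
$$
H_S(t)=\inf\{H:\ S_t(x,\cdot)\le e^HS_t(y,\cdot)\ \text{for all states }x,y\}.
$$
It is nonincreasing in $t$. If $H_P(t)<\infty$, Doeblin's theorem gives a unique invariant law $\Pi$, and
$$
e^{-H_P(t)}\le \frac{dP_t(\mu,\cdot)}{d\Pi}\le e^{H_P(t)}\qquad\text{for every }\mu .
$$
So a bound on $H_P$ is a two-sided heat kernel bound, and it implies ultracontractivity.

**Theorem A (sharp Harnack inequality).** *Let $E=M$ be a closed connected Riemannian manifold of dimension $d$, and let $A=\Delta$. For every bounded $\sigma$, as $t\downarrow0$,*
$$
H_P(t)\asymp\Psi_d(t):=\begin{cases}t^{-1},&d=1,\\ t^{-1}\log^2(e/t),&d=2,\\ t^{-(3d-2)/(d+2)},&d\ge3.\end{cases}
$$
*For $d\ge3$, also $\log\sup_\mu\|dP_t(\mu,\cdot)/d\Pi\|_\infty\asymp\Psi_d(t)$.*

**Theorem B (general mutation).** *Let $\gamma>0$.*

1. *If $H_T(t)=O(t^{-\gamma})$ as $t\downarrow0$, then $H_P(t)=O(t^{-2\gamma-1})$. Conversely, if $H_P(t)=O(t^{-\gamma})$, then $H_T(t)=O(t^{-\gamma})$.*
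2. *Let $\sigma=0$, and let $T$ be symmetric with respect to its unique invariant probability $\nu$. The following are equivalent, each being required for some $C,\gamma$ and all $t\le1$:*
   - *(a) $T_t(x,\cdot)\le e^{Ct^{-\gamma}}\nu$ for all $x$;*
   - *(b) $P_t(\mu,\cdot)\le e^{Ct^{-\gamma}}\Pi$ for all $\mu$, for an invariant law $\Pi$;*
   - *(c) $H_P(t)\le Ct^{-\gamma}$.*
3. *Let $\sigma=0$, $H_P(1)<\infty$ and $\lambda>0$. As $t\to\infty$,*
$$\sup_\mu\Big\|\frac{dP_t(\mu,\cdot)}{d\Pi}-1\Big\|_\infty=O(e^{-\lambda t})\iff\sup_{x,y}\|T_t(x,\cdot)-T_t(y,\cdot)\|_{TV}=O(e^{-\lambda t}).$$

Part 2 extends the dichotomy of [S1], since parent-independent mutation is ultracontractive only when there are finitely many types. On a closed manifold $H_T(t)=O(1/t)$. Letting $d\to\infty$ in Theorem A therefore shows that the exponent $2\gamma+1$ cannot be lowered at $\gamma=1$.

**Theorem C (Nelson's estimate).** *Suppose $H_T(t)=O(t^{-\gamma})$ for some $\gamma>0$. There is $c>0$ such that*
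$$
\|Q_t\|_{L^2(\mathcal G)\to L^q(\mathcal G)}=\begin{cases}1&\text{if }2\le q\le ce^t,\\ \infty&\text{if }q>1+e^t.\end{cases}
$$
*Moreover $\operatorname{Ent}(\mathcal RQ_t\,|\,\mathcal G)\le(2/c)e^{-t}\operatorname{Ent}(\mathcal R\,|\,\mathcal G)$ for every initial law $\mathcal R$.*

So spatial motion removes the obstruction found in [W]. The last theorem shows that, for $d\ge3$, Theorem A cannot be derived from the functional inequalities used in [S1, W].

**Theorem D.** *In Theorem A let $d\ge3$ and $\sigma=0$. The form $\mathcal E(F)=\int\operatorname{Var}_\mu(DF)\,\Pi(d\mu)$ on smooth cylinder functions is not closable in $L^2(\Pi)$. It satisfies no weak Poincaré inequality, and hence no Poincaré or log-Sobolev inequality.*

To my knowledge Theorems A–D are new. I do not claim as new the qualitative properties of $P_t^0$ treated in [S2]. My description of that paper rests on its abstract.

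Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on time, sample size or initial state.

## 2. From samples to populations

A *forest of height $s$* is a finite family of finite rooted trees with edge lengths, in which every leaf is at distance $s$ from its root. Given types at the roots, run the $T$-process down the edges, independently after each branch point. The joint law of the types at the leaves is the *leaf law*.

Let $m_n^{\mu,t}=\int\zeta^{\otimes n}P_t^0(\mu,d\zeta)$ be the law of a sample of size $n$. We use two standard facts.

**Genealogy** [DK]. Run Kingman's coalescent backwards from $n$ individuals for time $t$, each pair merging at rate 1. Give the roots independent types of law $\mu$. The averaged leaf law is $m_n^{\mu,t}$. In particular, if the most recent $\delta$ units of the genealogy leave $k$ ancestors, their types have conditional law $m_k^{\mu,t-\delta}$. Started from infinitely many individuals, the construction gives an exchangeable sequence whose limiting empirical measure has law $P^0_t(\mu,\cdot)$.

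**Dawson's Girsanov theorem** [D]. On $[0,t]$, the process with selection has density $Z=e^{\mathsf M_t-\langle \mathsf M\rangle_t/2}$ with respect to the neutral process. Here $\mathsf M$ is a continuous martingale with $\langle\mathsf M\rangle_t\le\|\sigma\|_\infty^2t$.

Thus $\mathbb EZ^2$ and $\mathbb EZ^{-1}$ are at most $e^{\|\sigma\|_\infty^2t}$. By Cauchy–Schwarz,
$$
(P_tF)^2\le CP_t^0F,\qquad (P_t^0F)^2\le CP_tF\qquad(0\le F\le1,\ t\le1).\tag{1}
$$

Let $N_t$ be the number of roots of the infinite coalescent. For $n\ge2$ we have $\{N_t\ge n\}=\{\sum_{k\ge n}\tau_k>t\}$, where the $\tau_k$ are independent exponentials of rate $\binom k2$. Since $(1-x)^{-1}\le e^{2x}$ on $[0,\frac12]$, we have $\mathbb E\exp\big(\frac12\binom n2\sum_{k\ge n}\tau_k\big)\le e^n$. Hence
$$
\mathbb P(N_t\ge n)\le e^{2n-n^2t/4}\qquad(n\ge1,\ t\le1).\tag{2}
$$

Let $0\le F\le1$. Conditioning on $N_t$ and on the root types, as in [EG], gives $P_t^0F(\mu)=\sum_n\mu^{\otimes n}(g_n)$ with functions $g_n$ that do not depend on $\mu$. By the semigroup property,
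$$
P^0_{s+t}F(\mu)=\sum_{n\ge1}m_n^{\mu,s}(g_n),\qquad 0\le g_n\le\mathbb P(N_t=n).\tag{3}
$$

Call $\Psi:(0,1]\to[1,\infty)$ a *gauge* if it is nonincreasing and $\Psi(t/2)\le C\Psi(t)$. The next lemma adapts Coulhon's extrapolation argument [C].

**Lemma 1.** *Let $S_t$ be a Markov semigroup, $p>1$ and $\Psi$ a gauge. Suppose $(S_tF(x))^p\le e^{C\Psi(t)}S_tF(y)$ for all $x,y$, all $t\le1$ and all $0\le F\le1$. Then $H_S\le C'\Psi$ on $(0,1]$.*

*Proof.* Let $F$ be bounded with $\inf F>0$, and put $\omega(t)=\log(\sup S_tF/\inf S_tF)\le\omega(0)$. For $u<t$, apply the hypothesis at time $t-u$ to $S_uF/\sup S_uF$:
$$
p\log\sup S_tF\le C\Psi(t-u)+\log\inf S_tF+(p-1)\log\sup S_uF .
$$
Since $\inf S_tF\ge\inf S_uF$, this gives $p\,\omega(t)\le C\Psi(t-u)+(p-1)\omega(u)$. Iterating along $t,t/2,t/3,\dots$ gives
$$
\omega(t)\le C\sum_{j\ge1}(1-1/p)^{j-1}\,\Psi\Big(\frac t{j(j+1)}\Big)\le C'\Psi(t),
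$$
because $\Psi(t/k)\le Ck^{C}\Psi(t)$. Take $F=1_B+\varepsilon$ and let $\varepsilon\downarrow0$. ∎

**Proposition 2.** *Let $\Psi$ be a gauge with $\Psi(s)\ge1/s$. Suppose that for all $n,\mu,\mu'$ and all $s\le1$,*
$$
m_n^{\mu,s}\le e^{C_0(n^2s+\Psi(s))}\,m_n^{\mu',s}.\tag{4}
$$
*Then $H_P\le C\Psi$ on $(0,1]$.*

*Proof.* Assume $C_0\ge1$. Let $t\le1$, $s=t/(16C_0)$ and $0\le F\le1$. Use (3) with the times $s$ and $t-s\ge t/2$, and write $a_n(\mu)=m_n^{\mu,s}(g_n)$. By (2), $a_n(\mu)\le e^{2n-n^2t/8}$. Multiplying this by the bound from (4) gives
$$
a_n(\mu)^2\le e^{2n-n^2t/16+C_0\Psi(s)}\,a_n(\mu').
$$
Since $3n-n^2t/16\le36/t$, Cauchy–Schwarz yields
$$
(P_t^0F(\mu))^2\le e^{36/t+C_0\Psi(s)}P_t^0F(\mu')\le e^{C\Psi(t)}P^0_tF(\mu').
$$
By (1), $(P_tF(\mu))^8\le e^{C\Psi(t)}P_tF(\mu')$. Apply Lemma 1. ∎

## 3. Proof of Theorem B

A genealogy can have very short edges, along which mutation does almost no smoothing. The next lemma holds regardless of the edge lengths. Its proof is a Horton–Strahler type pruning.

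**Lemma 3.** *Suppose $H_T(t)=O(t^{-\gamma})$. For every forest of height $s\le1$ with $n$ leaves, the leaf laws for any two choices of root types dominate each other up to the factor $\exp(Cns^{-\gamma})$.*

*Proof.* Let $e^{L(n,s)}$ be the best factor over forests of height $s$ with at most $n$ leaves. Set $L(n,s)=0$ for $n<1$.

Cut a forest of height $s+\delta$ at distance $\delta$ from the leaves. Suppose $j$ cut points have exactly one descendant leaf, and $k$ have at least two. Then $k\le n/2$. Let $R$ be the kernel from the types of these $k$ points to the types of their leaves.

Fix $o\in E$. On each of the $j$ single edges, replace $T_\delta(x,\cdot)$ by $T_\delta(o,\cdot)$. This changes the leaf law by a factor of at most $e^{nH_T(\delta)}$ in either direction. The new law is $T_\delta(o,\cdot)^{\otimes j}\otimes\ell R$, where $\ell$ is the leaf law of the forest of height $s$ spanned by the $k$ points and their ancestors. Hence
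$$
L(n,s+\delta)\le2nH_T(\delta)+L(n/2,s).
$$
Iterate with $\delta_i=s/(i(i+1))$. This gives $L(n,s)\le\sum_{i\ge1}2^{2-i}nH_T(\delta_i)\le Cns^{-\gamma}$. ∎

**Part 1.** Average Lemma 3 over the genealogy and the root types. Since $ns^{-\gamma}\le n^2s+s^{-2\gamma-1}$, we obtain (4) with $\Psi(s)=s^{-2\gamma-1}$. Proposition 2 applies.

Conversely, (1) gives $(P_t^0F(\mu))^4\le Ce^{2H_P(t)}P_t^0F(\mu')$ for $0\le F\le1$. So $H_{P^0}(t)=O(t^{-\gamma})$ by Lemma 1. For $F(\mu)=\mu(B)$ we have
$$
P_t^0F(\delta_x)=T_t(x,B),\tag{5}
$$
and therefore $H_T\le H_{P^0}$.

**Part 2.** We have already noted that (c) implies (b). The mean measure of $\Pi$ is $T$-invariant, so it equals $\nu$. Thus (b) implies (a) by (5).

Assume (a). We derive a lower bound on $T_t$ by reverse hypercontractivity [MOS]. The semigroup is ultracontractive, so it is compact and satisfies a defective log-Sobolev inequality [Da]. It is ergodic, so it has a spectral gap. By Rothaus' lemma, its Dirichlet form satisfies $\operatorname{Ent}_\nu(g^2)\le C_1\mathcal E_A(g,g)$ for some $C_1$.

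Let $s\le\min(1,C_1)/4$ and $p=p(u)=2(s-u)/C_1\le\frac12$. Let $f_u=T_uf$, where $f$ is bounded and $\inf f>0$. The Stroock–Varopoulos inequality gives
$$
-\mathcal E_A(f_u^{p-1},f_u)\ge\frac{4(1-p)}{p^2}\,\mathcal E_A(f_u^{p/2},f_u^{p/2})\ge\frac{2}{C_1p^2}\operatorname{Ent}_\nu(f_u^p).
$$
Consequently, for $0<u<s$,
$$
\frac d{du}\Big[\frac1p\log\nu(f_u^p)\Big]=\frac{p'p^{-2}\operatorname{Ent}_\nu(f_u^p)-\mathcal E_A(f_u^{p-1},f_u)}{\nu(f_u^p)}\ge0 .
$$
So $\nu(\log T_sf)\ge p(0)^{-1}\log\nu(f^{p(0)})$. This extends to bounded $f\ge0$ by monotone convergence.

Let $p_t(x,\cdot)$ be the density of $T_t(x,\cdot)$, and take $f=p_s(x,\cdot)$. Since $\nu(f^{p(0)})\ge1/\|f\|_\infty$, we get $\nu(\log p_{2s}(x,\cdot))\ge-Cs^{-\gamma-1}$. By symmetry and Jensen's inequality,
$$
p_{4s}(x,y)=\int p_{2s}(x,z)p_{2s}(y,z)\,\nu(dz)\ge e^{-Cs^{-\gamma-1}}.
$$
Thus $H_T(t)=O(t^{-\gamma-1})$, and Part 1 gives (c).

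**Part 3.** The forward implication follows from (5). For the converse, normalise total variation to lie in $[0,1]$. Suppose $\|T_t(x,\cdot)-T_t(y,\cdot)\|_{TV}\le Ke^{-\lambda t}$ for all $x,y,t$, with $K\ge1$. Then $T_u^{\otimes n}$ multiplies total variation distances by at most $nKe^{-\lambda u}$.

Let $\varepsilon_n(t)=\sup_{\mu,\mu'}\|m_n^{\mu,t}-m_n^{\mu',t}\|_{TV}$. Condition on the first merger, at backward time $u$. The conditional distance is at most $nKe^{-\lambda u}\varepsilon_{n-1}(t-u)$ if $u<t$, and at most $nKe^{-\lambda t}$ otherwise. By induction, $\varepsilon_n(t)\le n!K^ne^{-\lambda t}$.

By (2), $\sum_n n!K^n\mathbb P(N_1=n)<\infty$. So (3) gives $\operatorname{osc}P_{t+1}G\le Ce^{-\lambda t}\sup G$ for $G\ge0$. Take $G=P_1F$ with $F\ge0$. Then $\sup G\le e^{H_P(1)}\Pi(F)$, and hence $|P_{t+2}F-\Pi(F)|\le Ce^{-\lambda t}\,\Pi(F)$. ∎

## 4. Theorem A: the upper bound

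Let $\rho$ be the Riemannian distance and $\nu$ the normalised volume. We use $\nu(B(x,r))\asymp r^d$ for bounded $r$, and the Gaussian estimates [Da]
$$
c\,t^{-d/2}e^{-C\rho(x,y)^2/t}\le p_t(x,y)\le C\,t^{-d/2}e^{-c\rho(x,y)^2/t}\qquad(t\le1).\tag{6}
$$
By Proposition 2, it suffices to prove (4) with $\Psi=\Psi_d$.

Let $\phi_n^{\mu,s}$ be the density of $m_n^{\mu,s}$ with respect to $\nu^{\otimes n}$. Let $b(n,s)$ be the largest constant such that $m_n^{\mu,s}\ge b(n,s)\nu^{\otimes n}$ for all $\mu$, and set $b(0,s)=1$. Taking marginals shows that $b$ is nonincreasing in $n$.

### 4.1 Lower bounds on sample densities

**Lemma 4.** *Let $\delta\le1$, and let $\pi$ be a partition of $\{1,\dots,n\}$ into $k$ blocks. For almost every $y\in M^n$, with $D_B=\operatorname{diam}\{y_i:i\in B\}$,*
$$
\phi_n^{\mu,s+\delta}(y)\ge b(k,s)\,e^{-n^2\delta}\,(c\sqrt\delta)^n\prod_{B\in\pi}|B|!\;e^{-C|B|D_B^2/\delta}.
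$$

*Proof.* Consider the event that the coalescent has no merger before backward time $\delta/2$ and equals $\pi$ at time $\delta$. Every merger history has density at least $e^{-n^2\delta}$ in the merger times. A block of size $j$ has $\prod_{i=2}^j\binom i2=j!(j-1)!/2^{j-1}$ merger orders. Its merger times fill a simplex of volume $(\delta/2)^{j-1}/(j-1)!$. So the event has probability at least
$$
e^{-n^2\delta}\prod_B|B|!\,(\delta/4)^{|B|-1}.
$$

The types of the $k$ ancestors have law at least $b(k,s)\nu^{\otimes k}$. At the cost of the factor $b(k,s)$, we may take them independent with law $\nu$. The blocks are then independent.

For a block $B$, restrict its ancestor to the ball of radius $\sqrt\delta$ about one of the points $y_i$, $i\in B$. This ball has mass at least $c\delta^{d/2}$. Condition on the ancestor and on the tree. Let $Z_i$ be the type of the ancestor of $i$ at backward time $\delta/2$. Then $\mathbb E\rho(Z_i,y_i)^2\le C(\delta+D_B^2)$. By Jensen's inequality and (6), the leaf density of the block is
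$$
\mathbb E\prod_{i\in B}p_{\delta/2}(Z_i,y_i)\ge(c\delta^{-d/2})^{|B|}e^{-C|B|D_B^2/\delta}.
$$
The total power of $\delta$ for this block is $\delta^{(1-d/2)(|B|-1)}\ge\delta^{|B|/2}$. Multiply over the blocks. ∎

There are finitely many partitions, so $\pi$ may be chosen depending on $y$. Put
$$
\Phi(n)=1\ \ (d=1),\qquad\Phi(n)=\log^2(en)\ \ (d=2),\qquad\Phi(n)=n^{1-2/d}\ \ (d\ge3).
$$

**Lemma 5.** *For $s\le1$, $\ -\log b(n,s)\le C\big(n^2s+n\log(e/s)+\Phi(n)/s\big)$.*

*Proof.* By volume packing, any $j\ge2$ points contain two at distance at most $Cj^{-1/d}$. So from $n\ge2$ points we can successively remove $\lceil n/4\rceil$ disjoint pairs, each of diameter at most $Cn^{-1/d}$. Apply Lemma 4 to these pairs and the remaining singletons. With $\beta=-\log b$,
$$
\beta(n,s+\delta)\le\beta(\lfloor3n/4\rfloor,s)+n^2\delta+Cn\log(e/\delta)+Cn^{1-2/d}/\delta .
$$
By (6), this also holds for $n=1$ and all $s\ge0$.

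Let $n_0=n$ and $n_{i+1}=\lfloor3n_i/4\rfloor$, stopping at $1$. Put
$$
\Sigma=\sum_in_i^{1/2-1/d},\qquad\delta_i=s\,n_i^{1/2-1/d}/\Sigma .
$$
Then $\sum\delta_i=s$, $\ \delta_i\ge s/n^2$, $\ \sum n_i\le4n$ and $\Sigma^2\le C\Phi(n)$. Iterating the recursion gives
$$
\beta(n,s)\le n^2s+Cn\log(en^2/s)+C\Sigma^2/s .
$$
Finally use $\log n\le ns+\log(1/s)$. ∎

### 4.2 Dimension $d\ge2$

We first show that, for $s\le1$,
$$
m_n^{\mu,s}\le e^{\,n^2s+Cn\log(e/s)}\,m_n^{\nu,s}.\tag{7}
$$

Realise the coalescent by independent rate-one clocks on pairs of labels. Two blocks merge when the clock of their least elements rings. Requiring that no clock involving the first $j$ labels rings, and using $\nu T_s=\nu$, gives
$$
m_{j+k}^{\nu,s}\ge e^{-(j+k)^2s/2}\,\nu^{\otimes j}\otimes m_k^{\nu,s}.\tag{8}
$$

Let $U(n,s)$ be the least constant such that $m_k^{\mu,s}\le e^{U(n,s)}m_k^{\nu,s}$ for all $\mu$ and all $k\le n$. Set $U=0$ for $n<1$.

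Take a sample of size at most $n$ at time $s+\delta$. Condition on the most recent $\delta$ units of its genealogy, and define $j,k,R$ as in Lemma 3. By (6), $T_\delta(x,\cdot)\le K\nu$ with $K=C\delta^{-d/2}$. So the conditional law of the sample satisfies
$$
\begin{aligned}
m_{j+k}^{\mu,s}(T_\delta^{\otimes j}\otimes R)
&\le K^n\,\nu^{\otimes j}\otimes(m_k^{\mu,s}R)\\
&\le K^ne^{U(n/2,s)}\,(\nu^{\otimes j}\otimes m_k^{\nu,s})(T_\delta^{\otimes j}\otimes R)\\
&\le K^ne^{U(n/2,s)+n^2s/2}\;m_{j+k}^{\nu,s}(T_\delta^{\otimes j}\otimes R).
\end{aligned}
$$
The last step uses (8). Averaging over the genealogy gives
$$
U(n,s+\delta)\le U(n/2,s)+Cn\log(e/\delta)+n^2s/2 .
$$
Iterating with $\delta_i=s/(i(i+1))$ proves (7).

By the Markov property, (7) remains true with $m_n^{\mu,2s}$ on the left. Conditioning on the most recent $s$ units of the genealogy gives $m_n^{\mu',2s}\ge b(n,s)\,m_n^{\nu,s}$. With Lemma 5, we obtain
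$$
m_n^{\mu,2s}\le\exp\Big(C\big(n^2s+n\log(e/s)+\Phi(n)/s\big)\Big)\,m_n^{\mu',2s}.
$$

It remains to bound the last two terms in the exponent by $C(n^2s+\Psi_d(s))$.

- We have $n\log(e/s)\le n^2s+\Psi_2(s)$, and $\Psi_2\le C\Psi_d$.
- For $d=2$, the inequality $\log(en)\le ns+\log(e/s)$ gives $\Phi(n)/s\le2n^2s+2\Psi_2(s)$.
- For $d\ge3$, $\Phi(n)/s\le n^2s$ when $n\ge s^{-2d/(d+2)}$, and $\Phi(n)/s\le\Psi_d(s)$ otherwise.

This proves (4).

### 4.3 Dimension $d=1$

Here we must remove the term $n\log(e/s)$. Divide the circle into $J=\lceil s^{-1/2}\rceil$ equal arcs. For $y\in M^n$, let $n_I$ be the number of coordinates in the arc $I$.

Apply Lemma 4 with both times equal to $s/2$, grouping the coordinates by arcs. Lemma 5 gives $b(J,s/2)\ge e^{-C/s}$. Therefore
$$
\phi_n^{\mu',s}(y)\ge e^{-C/s-n^2s}(c\sqrt s)^n\prod_In_I!\,.\tag{9}
$$

For a matching upper bound we use an exponential moment estimate familiar for super-Brownian motion [P]. Let $f_1,\dots,f_n$ be smooth probability densities, each supported in one arc, with $n_I$ of them in $I$. Let $\bar f_I$ be the average of those in $I$, taken to be $0$ if $n_I=0$. Put $f=\kappa\sum_I\bar f_I$.

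By (6), $\|T_uf\|_\infty\le C\kappa/\sqrt u$ for $u\le s$. Choose $\kappa=c/\sqrt s$ so that $\int_0^s\|T_uf\|_\infty du\le1$.

Let $X$ be the neutral process started at $\mu$. Then $Y_u=X_u(T_{s-u}f)$ is a bounded continuous martingale, and
$$
d\langle Y\rangle_u=\operatorname{Var}_{X_u}(T_{s-u}f)\,du\le\|T_{s-u}f\|_\infty Y_u\,du.
$$
Put $a(u)=\big(1-\frac12\int_u^s\|T_{s-v}f\|_\infty dv\big)^{-1}\in[1,2]$. Since $a'=-\frac12a^2\|T_{s-u}f\|_\infty$, Itô's formula shows that $e^{a(u)Y_u}$ is a supermartingale. Hence
$$
\mathbb Ee^{X_s(f)}\le e^{2\|T_sf\|_\infty}\le e^{C/s}.
$$
By the AM–GM inequality and $x^j\le j!\,e^x$,
$$
\prod_iX_s(f_i)\le\prod_IX_s(\bar f_I)^{n_I}\le\kappa^{-n}e^{X_s(f)}\prod_In_I!\,.
$$
Take expectations and let the $f_i$ be approximate identities. For almost every $y$,
$$
\phi_n^{\mu,s}(y)\le e^{C/s}(C\sqrt s)^n\prod_In_I!\,.
$$
Dividing by (9) and using $n\le n^2s+1/s$ proves (4). The upper bound in Theorem A follows. ∎

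## 5. Theorem A: the lower bound

For $d=1$, take $F(\mu)=\mu(B)$ for a fixed arc $B$, and a point $x$ at positive distance from $B$. By (1) and (6), $P_tF(\nu)\ge c$ and $P_tF(\delta_x)\le Ce^{-c/t}$. So $H_P(t)\ge c/t$ for small $t$.

Now let $d\ge2$. Put $r=c_0n^{-1/d}$, with $c_0$ so small that $n\,\nu(B(x,r))\le\frac12$ for all $x,n$. Let $G_n\subset M^n$ be the set of tuples with all mutual distances at least $r$. Our test function is
$$
F(\mu)=\mu^{\otimes n}(G_n)\in[0,1].
$$
Choosing points one at a time gives $\nu^{\otimes n}(G_n)\ge2^{-n}$. The event of no merger then gives $P_t^0F(\nu)\ge2^{-n}e^{-n^2t/2}$. By (1),
$$
P_tF(\nu)\ge C^{-n}e^{-n^2t}.\tag{10}
$$

We next show that a separated sample is unlikely to descend from few ancestors. For a forest with types at its vertices, define the *energy*
$$
W=\sum_e\ell_e^2/\tau_e .
$$
Here $\tau_e$ is the length of the edge $e$, and $\ell_e$ is the distance between the types at its ends. A binary forest with $n$ leaves has at most $2n$ edges. If its height is at most 1, then (6), applied one edge at a time, gives for any root types
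$$
\mathbb Ee^{cW}\le C^n.\tag{11}
$$

The following deterministic lemma is analogous to the critical-exponent bounds in branched transport [BCM].

**Lemma 6.** *Suppose a forest of height $u$ has leaf types $y\in G_n$. Let $D_i$ be the distance from $y_i$ to the type of its root. Then*
$$
\frac1n\sum_{i=1}^n\int_0^{D_i}(v+r)^{-d/2}\,dv\le C\sqrt{uW}.
$$

*Proof.* Fix $z\in M$, and let $\rho_j$ be its distance to the $j$-th nearest leaf type. The balls $B(y_i,r/2)$ are disjoint, so
$$
(\rho_j+r)^d\ge cj/n.\tag{12}
$$
Hence, for any set $S$ of $k$ leaves,
$$
\sum_{i\in S}(\rho(z,y_i)+r)^{-d/2}\le C\sum_{j\le k}\sqrt{n/j}\le C\sqrt{nk}.
$$

Draw each edge as a minimising geodesic. The $i$-th integral in the lemma is at most the line integral of $(\rho(\cdot,y_i)+r)^{-d/2}$ along the path from the root to $y_i$. Let $k_e$ be the number of leaves below $e$. Summing over $i$, the total is at most
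$$
C\sum_e\ell_e\sqrt{nk_e}\le C\sqrt n\,\sqrt W\,\Big(\sum_e\tau_ek_e\Big)^{1/2}.
$$
Finally, $\sum_e\tau_ek_e=nu$. ∎

**The case $d=2$.** Start from $\delta_x$, so that every root has type $x$. If the sample lies in $G_n$, then by (12) at least half of the leaves have $D_i+r\ge c$. For large $n$, Lemma 6 forces $W\ge ct^{-1}\log^2n$. By (11) and (1),
$$
P_tF(\delta_x)\le C^n\exp(-ct^{-1}\log^2n).
$$
Compare with (10) for $n=\lceil t^{-1/2}\rceil$. This gives $H_P(t)\ge c\Psi_2(t)$ for small $t$.

**The case $d\ge3$.** Start from any $\mu$, and let $u=64t\le1$. Suppose the sample lies in $G_n$ and its genealogy of height $u$ has at most $n/2$ roots. Each root is at distance less than $r/2$ from at most one leaf. So at least $n/2$ leaves have $D_i\ge r/2$, and Lemma 6 forces
$$
W\ge cr^{2-d}/u\ge cn^{1-2/d}/t.
$$
By (2) and (11), for some $c_1>0$,
$$
P_u^0F(\mu)\le e^{2n-4n^2t}+C^n\exp(-c_1n^{1-2/d}/t).
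$$

Take $n=\lfloor\varepsilon t^{-2d/(d+2)}\rfloor$, with $\varepsilon$ so small that $c_1n^{1-2/d}/t\ge4n^2t$. By (1) and the invariance of $\Pi$,
$$
\Pi(F)\le\sup_\mu P_uF(\mu)\le C^ne^{-2n^2t}.
$$
Since $d\geq 3$, we have $nt\to\infty$ as $t\downarrow0$. Together with (10), this gives for small $t$
$$
H_P(t)\ge\log\frac{P_tF(\nu)}{\Pi(F)}\ge n^2t-Cn\ge c\,\Psi_d(t).
$$
This also proves the lower bound on $\sup_\mu\|dP_t(\mu,\cdot)/d\Pi\|_\infty$, and completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

Write $|\eta|=\eta(E)$, $\theta=\vartheta(E)$ and $c_t=(e^t-1)^{-1}$. We use the following standard facts [L1]. The Laplace functional of $Q_t(\eta,\cdot)$ is
$$
\exp\Big(-\eta(V_tf)-\int_0^t\vartheta(V_sf)\,ds\Big),\qquad\partial_tV=AV-V-V^2,\quad V_0f=f.
$$
Under $\mathcal G$, the mass $|\eta|$ has the Gamma law $\gamma_\theta(dm)=m^{\theta-1}e^{-m}dm/\Gamma(\theta)$. There are probability laws $\mathsf C_t(x,\cdot)$ on nonzero measures, the cluster laws, such that
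$$
V_tf(x)=c_t\int(1-e^{-w(f)})\,\mathsf C_t(x,dw).
$$
Thus $Q_t(\eta,\cdot)$ is the law of an independent sum $I_t+Y_t$. Here $I_t$ has law $Q_t(0,\cdot)$, and $Y_t$ is the sum of a Poisson process of clusters with intensity $c_t\,\eta\mathsf C_t$. For $0<a<1$,
$$
\mathbb Ee^{a|I_t|}\le(1-a)^{-\theta},\qquad\mathbb Ee^{a|Y_t|}=e^{a_t|\eta|},\qquad a_t=\frac{ae^{-t}}{1-a(1-e^{-t})}.\tag{13}
$$

**Step 1: comparing clusters.** Since $c_t'=-c_t-c_t^2$, the Laplace functional $g_t=1-V_tf/c_t$ of $\mathsf C_t$ solves
$$
\partial_tg=Ag+c_t(g^2-g).
$$
This is the generating-function equation of binary branching (the reduced tree of [DP]). By uniqueness of solutions, $\mathsf C_{r+1}(x,\cdot)$ can be sampled as follows. For one unit of time, run $T$-particles from $x$ that split at rate $c_{r+1-u}$ at time $u$. Then attach an independent $\mathsf C_r$-cluster to each leaf, and add the clusters.

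The law of the tree does not depend on $x$. Its number of leaves $L$ is geometric, and
$$
\mathbb P(L>n)=\Big(1-e^{-\int_r^{r+1}c_v\,dv}\Big)^n\le e^{-rn}.
$$
By Lemma 3 there is a constant $b$, independent of $r$, with the following property. Given the tree, the cluster laws for any two root distributions dominate each other up to the factor $e^{bL}$. For $r\ge b+1$ we have $\mathbb Ee^{bL}\le K:=2e^b$.

Put $t_0=r+1$. Apply Cauchy–Schwarz first given the tree and then over the tree. For probability measures $\mu,\mu'$ and bounded $h\ge0$, this gives
$$
(\mu\mathsf C_{t_0}h)^2\le K\,\mu'\mathsf C_{t_0}(h^2).
$$
So $\mu\mathsf C_{t_0}$ has a density with respect to $\mu'\mathsf C_{t_0}$ whose second moment is at most $K$. Fix $r$ so large that $c_{t_0}(K+1)\le\frac14$.

**Step 2: a pointwise bound.** For Poisson processes with finite intensities $\psi\lambda$ and $\lambda$, the likelihood ratio has second moment $\exp\int(\psi-1)^2d\lambda$. Since $(\psi-1)^2\le\psi^2+1$, Step 1 gives
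$$
(Q_{t_0}F(\eta))^2\le e^{|\eta'|/4}\,Q_{t_0}(F^2)(\eta')\qquad\text{whenever }|\eta|\le|\eta'| .
$$
Put $m=|\eta|$. Integrate with respect to $\mathcal G(d\eta')$ over $m+1\le|\eta'|\le m+2$, a set of measure at least $ce^{-5m/4}$. We obtain
$$
|Q_{t_0}F(\eta)|\le Ce^{3m/4}\|F\|_2 .
$$

**Step 3: extinction.** Let $G=Q_{t_0}F$, $a=3/4$ and $s\ge1$. Then $a_s\le3e^{-s}$ and $c_s\le2e^{-s}$. The difference $G(I_s+Y_s)-G(I_s)$ vanishes when $Y_s=0$. So Step 2 and (13) give
$$
\begin{aligned}
|Q_sG(\eta)-Q_sG(0)|&\le C\|F\|_2\,\mathbb E\big[e^{a|Y_s|};\,Y_s\ne0\big]\\
&=C\|F\|_2\,(e^{a_sm}-e^{-c_sm})\le C\|F\|_2\,e^{-s}m\,e^{3e^{-s}m}.
\end{aligned}
$$
For large $s$, integrating against $\mathcal G$ shows that $|\mathcal G(F)-Q_sG(0)|\le Ce^{-s}\|F\|_2$. Replace $F$ by $F-\mathcal G(F)$. For all large $t$, with $\varepsilon=Ce^{-t}$,
$$
|Q_tF(\eta)-\mathcal G(F)|\le\varepsilon(1+m)e^{\varepsilon m}\,\|F-\mathcal G(F)\|_2.\tag{14}
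$$

**Step 4: norm one.** Let $\|F\|_2=1$, $\alpha=\mathcal G(F)$ and $g=Q_tF-\alpha$. Then $\mathcal G(g)=0$, and (14) gives $1+|g|\le e^{\varepsilon(1+2m)}$. For $q\ge2$, Taylor's formula gives
$$
\begin{aligned}
\|Q_tF\|_q^q&\le|\alpha|^q+\tfrac{q^2}2\,\mathcal G\big(g^2(1+|g|)^{q-2}\big)\\
&\le\alpha^2+(1-\alpha^2)\,\frac{(q\varepsilon)^2}2\int(1+m)^2e^{q\varepsilon(1+2m)}\,\gamma_\theta(dm).
\end{aligned}
$$
This is at most 1 once $q\varepsilon$ is small enough. For small $c$, the condition $2\le q\le ce^t$ ensures both this and the validity of (14). Constant functions show that the norm equals 1.

**Step 5: sharpness and entropy.** For $a<\frac12$, the function $F=e^{a|\eta|}$ lies in $L^2(\mathcal G)$, and $Q_tF\ge e^{a_t|\eta|}$. As $a\uparrow\frac12$, $a_t\to(1+e^t)^{-1}$. So if $q>1+e^t$, then $Q_tF\notin L^q$ for some such $a$.

Let $q=ce^t\ge2$ and let $G$ be bounded. Jensen's inequality and the variational formula for entropy give
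$$
\begin{aligned}
\mathcal R(Q_tG)&\le\tfrac2q\,\mathcal R\big(\log(Q_te^{G/2})^q\big)\\
&\le\tfrac2q\operatorname{Ent}(\mathcal R|\mathcal G)+2\log\|Q_te^{G/2}\|_q\le\tfrac2q\operatorname{Ent}(\mathcal R|\mathcal G)+\log\mathcal G(e^G).
\end{aligned}
$$
Taking the supremum over $G$ proves the entropy bound. For $ce^t<2$ it follows from the monotonicity of entropy. ∎

## 7. Proof of Theorem D

The idea, suggested by the average densities of super-Brownian motion [M], is to recover a linear function of $\mu$ by counting close pairs.

Let $m_n=\int\mu^{\otimes n}\,\Pi(d\mu)$. This is the leaf law of the complete coalescent tree with root of law $\nu$. Stationarity gives, for smooth $g$ on $M^n$,
$$
m_n\Big(\sum_i\Delta_ig\Big)+\sum_{i<j}\big(m_{n-1}(g|_{x_i=x_j})-m_n(g)\big)=0.\tag{15}
$$

**Step 1: close pairs and triples.** Put $q_r(u)=\sup_{x,y}T_u(x,B(y,2r))$. This is nonincreasing in $u$. By (6) and $d\ge3$, we have $\int_0^\infty e^{-u}q_r(u)\,du\le Cr^2$ for $r\le1$.

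In a sample of two with merger time $u$, the types are within $2r$ with probability at most $q_r(u)$. In a sample of three, suppose 1 and 2 merge at time $u$, and 3 joins them at time $u+v$. Condition on leaf 2 and on the types at the branch points. Then leaves 1 and 3 both lie within $2r$ of leaf 2 with probability at most $q_r(u)q_r(v)$. Integrating over the merger times,
$$
m_2\big(\rho(x_1,x_2)<r\big)\le Cr^2,\qquad m_3\big(\operatorname{diam}\{x_1,x_2,x_3\}<2r\big)\le Cr^4.\tag{16}
$$

**Step 2: a weak limit.** Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For small $r$ put
$$
\psi_r(x,y)=\chi\big(\rho(x,y)^2/r^2\big),\quad k_r=-(\Delta_x+\Delta_y)\psi_r,\quad U_r(\mu,x)=\int k_r(x,y)\,\mu(dy).
$$
The kernel $k_r$ is symmetric. The quantities $|\psi_r|$, $r|\nabla\psi_r|$ and $r^2|k_r|$ are all at most $C1_{\{\rho<r\}}$. By (16), the functions $\int|k_r(x,y)|\,\mu(dy)$ are bounded in $\mathsf H=L^2(\Pi(d\mu)\mu(dx))$, uniformly in $r$.

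Apply (15) to $\psi_r(x,y)g(x,z_1,\dots,z_n)$ with $g$ smooth. The Laplacians acting on $\psi_r$ give $-m_{n+2}(k_rg)$. The identification $x=y$ gives $m_{n+1}(g)$. By (16), every other term is $O(r)$. Hence $m_{n+2}(k_rg)\to m_{n+1}(g)$ as $r\downarrow0$.

The functions $(\mu,x)\mapsto\mu^{\otimes n}(g(x,\cdot))$ are dense in $\mathsf H$. So $U_r\to1$ weakly in $\mathsf H$. By Mazur's lemma, there are finite convex combinations $k^j$ of the kernels $k_r$ with $r\le1/j$ such that the corresponding functions $U^j$ converge to 1 strongly.

**Step 3: test functions.** Fix a smooth nonconstant $f$, and set
$$
F_j(\mu)=2\mu(f)-\iint f(x)k^j(x,y)\,\mu(dx)\mu(dy).
$$
Then $F_j\to\mu(f)$ in $L^2(\Pi)$. On the other hand,
$$
DF_j(\mu)(x)=2f(x)\big(1-U^j(\mu,x)\big)+\int\big(f(x)-f(y)\big)k^j(x,y)\,\mu(dy).
$$
The first term tends to 0 in $\mathsf H$, and the second has norm $O(1/j)$. So $\mathcal E(F_j)\to0$. Approximating the kernels uniformly by finite sums of smooth products, we may take the $F_j$ to be cylinder functions.

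The function $F(\mu)=\mu(f)$ satisfies
$$
\operatorname{Var}_\Pi(F)=\int_0^\infty e^{-u}\operatorname{Var}_\nu(T_uf)\,du>0,\qquad\mathcal E(F)=\operatorname{Var}_\nu(f)-\operatorname{Var}_\Pi(F)>0 .
$$
Thus $F_j-F$ tends to 0 in $L^2$ and is $\mathcal E$-Cauchy, while its energy tends to $\mathcal E(F)>0$. So $\mathcal E$ is not closable.

Finally, suppose a weak Poincaré inequality
$$
\operatorname{Var}_\Pi(G)\le\alpha(\epsilon)\,\mathcal E(G)+\epsilon\,\|G-\Pi(G)\|_\infty^2\qquad(\epsilon>0)
$$
held. Apply it to $G=h(F_j)$, where $h\in C_b^\infty(\mathbb R)$ is the identity on the range of $f$. Letting $j\to\infty$ and then $\epsilon\downarrow0$ gives $\operatorname{Var}_\Pi(F)=0$, a contradiction. ∎
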